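\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the diameter bounds for\\
long-range percolation on finite cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of the theorem of Benjamini and Berger on the
diameter of long-range percolation on $\Z/N\Z$. For $1<s<2$ it yields the
optimal upper bound $O((\log N)^\Delta)$, where $\Delta=1/\log_2(2/s)$.
\end{abstract}

\section{Introduction}

Picture $N$ towns along a ring road. Open direct flights between random pairs
of them, two towns at distance $r$ getting a flight with probability about
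$\beta r^{-s}$. How many legs does the worst trip need? This is long-range
percolation, which was first studied on $\Z$, in connection with the existence
of an infinite cluster \cite{S,NS,AN}. Benjamini and Berger \cite{BB} asked the
question above. They showed that the answer is bounded for $s<1$, lies between
$\log N$ and a power of $\log N$ for $1<s<2$, and is asymptotically a constant
times $N$ for $s>2$.

We prove all of this using only Markov's and Chebyshev's inequalities and
Fekete's lemma on subadditive sequences. The two substantial cases are handled
through the same random variable, the number of steps needed to cross a segment.
For $s>2$, erasing a few edges turns the cycle into a necklace of independent
segments. This replaces the ergodic theory in \cite{BB}. For $1<s<2$, an
exponential moment of the crossing time satisfies one inequality,
(\ref{key}) below. This replaces the renormalization.

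Section \ref{model} sets up the notation and Section \ref{diameter} contains
the theorem and its whole proof. In Section \ref{more} we check that the bound
for $1<s<2$ is sharp. Section \ref{remarks} compares the proof with earlier ones
and lists the ideas taken from them.

The range $1<s<2$ has received the most attention. Coppersmith, Gamarnik and
Sviridenko \cite{CGS} simplified the renormalization of \cite{BB}. Biskup showed
that typical distances \cite{B04}, and also the diameter \cite{B11}, are
$(\log N)^{\Delta+o(1)}$. For typical distances the $o(1)$ was removed by
Biskup and Lin \cite{BL}. For the diameter, Biskup and Krieger
\cite[Section 2.2]{BK} ask whether exceptional places cause corrections, and we
know of no earlier answer. The boundary cases $s=1$ and $s=2$ are not part of
the theorem; for these see \cite{CGS} and \cite{DS}.

\section{The model}\label{model}

Fix $s,\beta>0$; constants may depend on both. Put $p_1=1$, and for $k\ge2$ put
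\[
p_k=1-\exp(-\beta k^{-s})\le\beta k^{-s}.
\]
Let $\rho(x,y)$ be the distance along the cycle $\Z/N\Z$. In the random graph
$G(N)$, each pair of distinct vertices $x,y$ is an edge with probability
$p_{\rho(x,y)}$, independently of the other pairs. We call $\rho(x,y)$ the
\emph{length} of this edge.

The same rule, with $|x-y|$ in place of $\rho(x,y)$, defines a random graph on
$\Z$. For $a\le b$, the \emph{crossing time} $T[a,b]$ is the graph distance from
$a$ to $b$ in the subgraph induced on $[a,b]$. Write $T_n=T[0,n]$, so that
$T_n\le n$. An arc of the cycle of length $n\le N/2$ induces a copy of the
graph on $[0,n]$, so it too has a crossing time, distributed as $T_n$.

On the cycle and on $\Z$ alike, if $A$ and $B$ are disjoint sets and all pairs
in $A\times B$ have length at most $r$, then
\begin{equation}\label{noedge}
\prob(\text{no edge joins $A$ to $B$})\le\exp\left(-\beta|A||B|r^{-s}\right).
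\end{equation}

\section{The diameter}\label{diameter}

Let $\D(N)$ be the diameter of $G(N)$. For $1<s<2$ let $\Delta>1$ be defined by
$(2/s)^\Delta=2$.

\begin{Theorem}\label{main}
(A) If $s>2$, then $\D(N)/N$ converges in probability to a constant
$\eta\in(0,\frac12]$. In particular, for every $C<\eta$,
\[
\lim_{N\to\infty}\prob(\D(N)<CN)=0.
\]
(B) If $s<1$, then with $C=2\lceil 2/(1-s)\rceil$,
\[
\lim_{N\to\infty}\prob(\D(N)>C)=0.
\]
(C) If $1<s<2$, then for some constant $C$,
\[
\lim_{N\to\infty}\prob\left(\D(N)>C(\log N)^\Delta\right)=0.
\]
(D) If $1<s<2$, then for some constant $c>0$,
\[
\lim_{N\to\infty}\prob(\D(N)<c\log N)=0.
\]
\end{Theorem}

This contains Theorem 3.1 of \cite{BB}. There, part (C) has the bound
$(\log N)^\delta$ for some $\delta$; here any $\delta>\Delta$ will do.

\begin{proof}[Proof of Theorem \ref{main}]
(A) Since $T_{a+b}\le T[0,a]+T[a,a+b]$, the sequence $\E T_n$ is subadditive.
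By Fekete's lemma $\E T_n/n$ has a limit, which we call $2\eta$; clearly
$2\eta\le1$. With probability at least
$\psi=\exp(-\beta\sum_{k\ge2}k^{1-s})>0$, the edge $\{i,i+1\}$ is the only one
between $[0,i]$ and $[i+1,n]$, because at most $k$ pairs of length $k$ join
these sets. A crossing of $[0,n]$ uses every such edge. So $\E T_n\ge\psi n$,
and $\eta>0$.

Let $N\ge9$, $m=\lfloor\sqrt N\rfloor$ and $q=\lfloor N/m\rfloor$. Mark the
vertices $0,m,\dots,qm$ of the cycle. The marks cut it into \emph{pieces}: $q$
arcs of length $m$ and possibly one shorter arc. Let $G'$ be obtained from
$G(N)$ by erasing each edge whose ends do not lie in a common piece. Let $W$ be
the total length of the erased edges, and let $S$ be the sum of the crossing
times of the pieces. We claim that
\begin{equation}\label{necklace}
|\D(N)-S/2|\le W+m.
\end{equation}
An erased edge of length $k$ can be replaced by $k$ edges of length one, and a
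shortest path uses it at most once. Hence $\D(N)\le\diam G'\le\D(N)+W$. In $G'$
the pieces meet only at the marks. So the distances between marks are those of
points on a circle of circumference $S$, with the crossing times as the gaps.
Every vertex of $G'$, and every point of this circle, is within $m/2$ of a mark.
Hence $|\diam G'-S/2|\le m$, and (\ref{necklace}) follows.

An erased edge of length $k$ spans an arc of length $k$ with a mark in its
interior. There are at most $2N/m$ marks, and therefore at most $2N\min(1,k/m)$
such arcs. Thus, by dominated convergence,
\[
\frac{\E W}{N}\le2\beta\sum_{k\ge2}k^{1-s}\min(1,k/m)\longrightarrow0 .
\]
The terms of $S$ are independent and at most $m$, so $\Var S\le 2Nm=o(N^2)$,
while $\E S=q\,\E T_m+O(m)=2\eta N+o(N)$. Therefore $W/N\to0$ and $S/N\to2\eta$
in probability, and (\ref{necklace}) gives $\D(N)/N\to\eta$.

\medskip
(B) Let $\theta=(1-s)/2$. Call a pair of non-empty vertex sets $A\subseteq B$
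\emph{bad} if $|B|\le\min(N/2,N^\theta|A|)$ and no edge joins $A$ to the
complement of $B$. There are at most $(2N)^b$ pairs with $|B|=b$. By
(\ref{noedge}), each is bad with probability at most
$\exp(-\beta\cdot bN^{-\theta}\cdot\frac N2\cdot N^{-s})
=\exp(-\beta bN^\theta/2)$. So
\[
\prob(\text{some pair is bad})\le
\sum_{b\ge1}\left(2Ne^{-\beta N^\theta/2}\right)^b\longrightarrow0 .
\]
If no pair is bad, then increasing the radius of a ball by one either multiplies
its size by more than $N^\theta$ or leaves it with more than $N/2$ vertices.
So every ball of radius $\lceil1/\theta\rceil$ has more than $N/2$ vertices, and
any two such balls meet.

\medskip
(C) For a number $z>1$, to be chosen below, let
\[
M(n)=\max_{0\le\ell\le n}\E\,z^{T_\ell+1}.
\]
We claim that for all integers $1\le m\le n$,
\begin{equation}\label{key}
M(n)\le M(m)^2+\exp\left(-\beta m^2n^{-s}\right)M(m)\,M(n).
\end{equation}
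Since $M(m)\ge1$, it suffices to bound $\E z^{T_\ell+1}$ for $m<\ell\le n$.
Reveal only the edges between $[0,m]$ and $[m+1,\ell]$. If one of them,
$\{u,v\}$ with $u<v$, has $v\ge\ell-m$, choose the first such edge in some fixed
order. Otherwise take $\{u,v\}=\{m,m+1\}$. In the second case $\ell-m>m+1$ and
no edge joins $[0,m]$ to $[\ell-m,\ell]$, so by (\ref{noedge}) this case has
probability at most $\exp(-\beta m^2n^{-s})$. In both cases
\[
T_\ell+1\le(T[0,u]+1)+(T[v,\ell]+1).
\]
The two terms depend on disjoint sets of unrevealed edges. So the conditional
expectation of $z^{T_\ell+1}$ is at most $M(m)^2$ in the first case and at most
$M(m)M(n)$ in the second. This proves (\ref{key}).

Let $n_k=\lfloor\exp((2/s)^k+k^2)\rfloor$. Then
$\log(n_k^2n_{k+1}^{-s})=(2-s)k^2+O(k)$, so there is $k_0\ge1$ such that
$\beta n_k^2n_{k+1}^{-s}\ge2^k$ for all $k\ge k_0$. Choose $z>1$ so close to $1$
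that $2z^{n_{k_0}+1}\le e$. Then
\begin{equation}\label{moment}
2M(n_k)\le\exp(2^k)\qquad\text{for all }k\ge k_0 .
\end{equation}
Indeed, this holds for $k_0$ by the choice of $z$. If it holds for $k$, apply
(\ref{key}) with $m=n_k$ and $n=n_{k+1}$. The last term is at most
$M(n_{k+1})/2$, which is finite, so $2M(n_{k+1})\le(2M(n_k))^2\le\exp(2^{k+1})$.

For large $N$, let $k$ be the least integer with $(2/s)^k\ge\log N$. Then
$n_k\ge N$ and $\log N\le2^k\le2(\log N)^\Delta$. By (\ref{moment}) and Markov's
inequality, for every $\ell\le N$,
\[
\prob\left(T_\ell>4\cdot2^k/\log z\right)\le\exp(-3\cdot2^k)\le N^{-3}.
\]
Any two vertices of the cycle are the ends of an arc of length at most $N/2$.
Summing over the pairs, $\prob(\D(N)>8(\log N)^\Delta/\log z)\le1/N$.

\medskip
(D) The expected degree of a vertex is at most
$\mu=2+2\beta\sum_{k\ge2}k^{-s}<\infty$. So the expected number of self-avoiding
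paths with $j$ edges starting at $0$ is at most $\mu^j$. If $\D(N)\le k$, there
are at least $N$ such paths with $0\le j\le k$. Hence
\[
\prob(\D(N)\le k)\le(1+\mu+\dots+\mu^k)/N\le2\mu^k/N .
\]
Take $k=\lfloor c\log N\rfloor$ with $c=1/(2\log\mu)$.
\end{proof}

\section{More on $1<s<2$}\label{more}

The proof of Theorem \ref{main} is complete, and nothing in it depends on this
section. To see that part (C) cannot be improved, we quote an estimate of Biskup
and Lin, which rests on arguments of Trapman \cite{T} and Biskup \cite{B11}.

\begin{Theorem}[{\cite[Theorem 2.5]{BL}}]\label{quoted}
Let $1<s<2$, and let $d$ be the distance in the random graph on $\Z$. There are
constants $c_1,c_2$ such that for all $k\ge1$ and $y\ne0$,
\[
\prob(d(0,y)\le k)\le c_1\exp\left(c_2k^{1/\Delta}\right)|y|^{-s}.
\]
\end{Theorem}

\begin{Corollary}\label{sharp}
If $1<s<2$, then there are constants $c,C>0$ such that
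\[
\lim_{N\to\infty}\prob\left(c(\log N)^\Delta\le\D(N)\le C(\log N)^\Delta\right)=1.
\]
\end{Corollary}

\begin{proof}
Only the lower bound remains. Let $I$ be the set of integers in $[-N/4,N/4]$,
viewed both in $\Z$ and in the cycle. If $\D(N)\le k$, then some path from $0$
leaves $I$ within $k$ steps. This event is no more likely on the cycle than on
$\Z$. Indeed, the graph inside $I$ has the same law in both. Independently of
that graph and of each other, the vertices $x\in I$ have an edge leaving $I$,
and the chance of this is no larger on the cycle: each $y\notin I$ lifts to its
own point $y'\in\Z\setminus I$ with $|x-y'|=\rho(x,y)$. Summing Theorem
\ref{quoted} over $|y|>N/4$ now gives
\[
\prob(\D(N)\le k)=O\left(\exp(c_2k^{1/\Delta})\,N^{1-s}\right).
\]
Take $k=\lfloor c(\log N)^\Delta\rfloor$ with $c_2c^{1/\Delta}<s-1$.
\end{proof}

\noindent{\bf Remark.} Corollary \ref{sharp} confirms Conjecture 3.3(B) of
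\cite{BB}, that for $1<s<2$ the diameter has the exact order of a power of
$\log N$. It also shows that in this one-dimensional model the corrections asked
about in \cite{BK} are at most bounded factors.

\section{Concluding remarks}\label{remarks}

\subsection{Discussion}

In \cite{BB}, part (A) uses the ergodic theorem, the subadditive ergodic theorem,
and a strong Markov argument at cut points to pass from the line to the cycle.
Here (\ref{necklace}) does all three jobs, and it identifies $\eta$ as
$\lim\E T_n/2n$. The idea of cut points is from \cite{BB}, but we need only
their expected number. A first-moment bound on the total length of long edges
was used in \cite[Section 3]{CGS} for a lower bound on the diameter.

Part (B) is deduced in \cite{BB} from the known diameter of $G(n,p)$, and it
also follows from the much more precise work of \cite{BKPS}. We use instead the
classical union bound for the expansion of a random graph, which goes back to
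Pinsker \cite{P}. Part (D) is the first-moment argument of \cite{BB}, written as
a count of paths as in \cite[Section 6]{CGS}.

The shortest earlier arguments for (C) that we know are \cite[Section 5]{CGS}
and the outline in \cite[Section 4]{B11}, and both are brief. They require a
suitable long edge at every place and on every scale, down to a cutoff that is
tuned to $N$, and the cutoff costs an extra power of $\log N$. Reducing this
loss to $(\log N)^{o(1)}$ is the main work of \cite{B11}, and is done through a
hierarchy of good and bad blocks. Our proof has no nested partitions, no cutoff
depending on $N$ and no bad blocks, because no long edge is required to be
present. When the edge is missing, the path crosses the first $m$ vertices and
tries again, and this is the last term of (\ref{key}).

The step ``one long edge and two shorter crossings'' is common to
\cite{BB,CGS,B04}. It appears with independent crossings, along doubly
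exponential scales, in \cite[Proposition 2.7]{BL}, where a missing edge is
charged the full length of the segment. A recursion with a fallback route is
used for the expected distance at $s=2$ in \cite[Section 4]{CGS} and in
\cite{DS}. What we add is to run the recursion on an exponential moment, with a
fallback that makes the inequality linear in $M(n)$.

\subsection{Questions}

The constant in (B) is not optimal, and we have not tried to optimize the one in
(C). Is $\D(N)/(\log N)^\Delta$ concentrated around a deterministic function of
$N$? On $\Z^d$ the corresponding function for typical distances oscillates when
$\beta$ is large \cite{BK}, so one should not expect a limit. It would also be
interesting to find a version of (\ref{key}) when the edges of length one are
random, since our fallback relies on them.

\end{document}
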